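\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Equations driven by fractional Brownian motion]{Differential equations
driven by fractional Brownian motion: global existence via discrete
approximation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H10; Secondary 60G22, 60L20}

\begin{abstract}
We determine when a global Lipschitz condition prevents explosion in a rough
differential equation driven by fractional Brownian motion with Hurst index
$H<\frac12$. For $H>\frac13$ it does so almost surely, for all initial points
at once. For smooth coefficients with bounded derivatives, non-explosion from
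each initial point persists at $H=\frac13$ and fails for $\frac14<H<\frac13$.
In the latter range the largest admissible growth exponent of the coefficients
is $H/(1-2H)$.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

The rough path theory of Lyons \cite{tjl}, together with the construction of
Coutin and Qian \cite{cq}, gives a meaning to the system
\begin{equation}\label{eq}
dy=f_0(y)\,dt+\sum_{j=1}^df_j(y)\,dB^j,\qquad y(t)\in\R^n,
\end{equation}
where $B$ is a fractional Brownian motion with Hurst index $H>\frac14$. If $f$
is smooth there is a unique solution up to a possible explosion time. For
ordinary and It\^o equations a global Lipschitz condition on $f$ rules out
explosion, and the same holds when $H>\frac12$ \cite{nr}. For $H<\frac12$ the
corresponding question has, as far as we know, remained open, even for smooth
$f$ with bounded derivatives of all positive orders.

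The standard global theorems require $f$ to be bounded or linear \cite{fv}.
Criteria for more general coefficients were given by Davie
\cite[Theorem 6.1]{dav}, Lejay \cite{le1,le2}, Bailleul and Catellier \cite{bc}
and Li and Ying \cite{ly}; see also \cite{rs} for unbounded drift. These
criteria apply to every rough path of a given regularity. They either require
less than linear growth of $f_1,\dots,f_d$ or impose conditions on products
such as $Df_j\,f_k$. For instance, if $H>\frac13$ and $Df$, $D^2f$ are bounded,
the criterion of \cite{dav} allows $|f(y)|=O(|y|^\kappa)$ for
$\kappa<H/(1-H)$. No criterion of this type can cover all smooth $f$ with
bounded derivatives, as the example at the end of section \ref{ex} shows.

We answer the question, and the answer changes at $H=\frac13$. In section
\ref{s3} we show that for $H>\frac13$ the Lipschitz condition suffices, with no
growth condition on higher derivatives and no ellipticity. The exceptional null
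set does not depend on the initial point, so (\ref{eq}) generates a global
flow. Such strong completeness is classical for Lipschitz It\^o equations
\cite{ku}, and in general is stronger than non-explosion from each point
\cite{ls}. In section \ref{s4} we prove non-explosion from each point for
$\frac14<H\leq\frac13$, when $f$ has bounded derivatives and
\[|f(y)|\leq C(1+|y|)^{H/(1-2H)}.\]
At $H=\frac13$ this growth condition is automatic. In section \ref{ex} we show
that for $H<\frac13$ the exponent cannot be increased. In particular the system
\[dy^1=y^2\,dB^1+\cos y^1\,dB^2,\qquad dy^2=\sin y^1\,dB^2\]
(superscripts denote coordinates) has solutions which explode with positive
probability if $\frac14<H<\frac13$, and has none if $\frac13\leq H<\frac12$.

Our method comes from \cite{dav}. There a solution is compared with a one-step
approximation, and the error on an interval is bounded inductively in terms of
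the errors on two subintervals. The step used in \cite{dav} is a second order
Taylor polynomial, and its error involves the H\"older norm of $Df$. We use
instead a second Picard iterate, in which $f$ is never differentiated. The
error made in splitting an interval of length $h$ then consists of a martingale
difference of size $h^{2H}$ and a term of size $h^{3H}$, both controlled by
$\|f\|_\infty$ and $\|Df\|_\infty$ alone. The first can be summed when
$H>\frac14$ and the second when $H>\frac13$. Since the rescaling
$f\mapsto R^{-1}f(R\,\cdot)$ preserves Lipschitz constants, the resulting bound
is equally good at every distance from the origin.

Several other ingredients are borrowed. The separation of the error into a
martingale and a conditional mean is the idea of L\^e's stochastic sewing lemma
\cite{kl}. Estimates of the type of Lemma \ref{hol} are due to Matsuda and
Perkowski \cite{mp} and Matsuda and Mayorcas \cite{mm}; we include a direct
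proof of the version we need. Integrals with frozen coefficients also occur in
\cite{mm}, in a proof of uniqueness for bounded elliptic coefficients. Our
passage to all initial points adapts the use of nets and flows in
\cite[section 4]{dav}, and the argument with spherical shells is that of
\cite[section 6]{dav}. The counterexample exploits the fact that a rapidly
oscillating integrand turns a rough fractional Brownian motion into something
close to a Brownian motion of large variance, an effect studied by Hairer and
Li \cite{hl}.
\vspace{.2cm}\\
{\bf Notation.}

Throughout, $\frac14<H<\frac12$ and $B$ is a two-sided fractional Brownian
motion with $d$ independent components. We write $y_{st}=y(t)-y(s)$. The
$\sigma$-field $\F_s$ is generated by the increments of $B$ up to time $s$,
$\IE_s$ is conditional expectation given $\F_s$, and $\|\cdot\|_q$ is the norm
of $L^q(\IP)$, where $2\leq q<\infty$. We write $f$ for the family
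$(f_0,\dots,f_d)$, $f^i$ for the family of $i$th components, and $\sigma$ for
the matrix $(f_1,\dots,f_d)$. The $\beta$-H\"older seminorm is $[\cdot]_\beta$.
Membership of $C^\gamma$ is a local condition, while $C_b^\gamma$ denotes the
space with global bounds. The letters $C,c$ denote positive constants which may
change from line to line.

\section{Integrals of functions of the driving path}\label{s2}

We first recall what is needed from rough path theory; see
\cite[Chapters 10, 11 and 15]{fv}. Let $\frac14<\alpha<H$. The path $(t,B(t))$
has a canonical lift to a geometric $\alpha$-H\"older rough path. It is the
limit in probability of the lifts of the piecewise linear interpolations, whose
norms are bounded in every $L^q$. All equations and integrals refer to this
lift, so the ordinary chain rule holds.

Let $\mathbf x$ be a geometric $\alpha$-H\"older rough path on $[0,1]$, with
homogeneous norm $\|\mathbf x\|$, and let $V\in C_b^\gamma$ with
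$\gamma>1/\alpha$. Then $dw=V(w)\,d\mathbf x$ generates a flow of
homeomorphisms, and the solution depends continuously on $w(0)$, $V$ and
$\mathbf x$. If $V\in C_b^\infty$, the spatial derivative of the flow is
jointly continuous in the two times and the initial point. If $V\in C_b^4$ then
\begin{equation}\label{apr}
\sup_t|w(t)-w(0)|\leq C(1+\|V\|_{C_b^4}\|\mathbf x\|)^4.
\end{equation}
For $V\in C^\gamma$ a solution can be continued uniquely, in either direction
of time, until $|w|$ tends to infinity. This is what we mean by explosion.

\begin{lemma}\label{tri}
Suppose $w=(w_1,\dots,w_m)$, with vector components, satisfies $w(0)=0$ and
\[dw_1=V_1(w_1)\,d\mathbf x,\qquad
dw_i=V_i(w_1,\dots,w_{i-1})\,d\mathbf x\quad(2\leq i\leq m).\]
Suppose that $\|V_1\|_{C_b^4}\leq K$, and that the other $V_i$ and their
derivatives up to order $4$ are bounded by $K(1+|w|)^K$. Then
$\sup_{[0,1]}|w|\leq C(1+\|\mathbf x\|)^C$, where $C$ depends only on
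$K,\alpha$ and the dimensions.
\end{lemma}
\begin{proof}
For $w_1$ this is (\ref{apr}). If $w_1,\dots,w_{i-1}$ are bounded by $Q\geq1$
then, after a cut-off, $(w_1,\dots,w_i)$ solves a system whose coefficients
have $C_b^4$ norm at most $CQ^K$. Apply (\ref{apr}) and use induction.
\end{proof}

The following facts come from the representation of Mandelbrot and Van Ness
\cite{mv}. Given $\F_v$, the process $(B_{vr})_{r\geq v}$ is Gaussian with
independent components, which have the same non-random covariance. Its mean
$m_r$ is absolutely continuous, with $m_v=0$. If $\tau_r$ is the conditional
variance of each component, then
\begin{equation}\label{mt}
\tau_r=c_H(r-v)^{2H},\qquad\|\dot m_r\|_q\leq C_q(r-v)^{H-1},
\end{equation}
where $c_H>0$. Let $P_\tau$ denote convolution with the centred Gaussian
density of covariance $\tau I$.

We call a random function $g$ on $\R^d$ {\em known at time $v$} if it is
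$\F_v$-measurable and smooth, and if $g$ and each of its derivatives are
bounded by non-random constants. These constants will not enter the estimates.

\begin{lemma}\label{mean}
Let $g$ be known at time $v$.\vspace{.1cm}\\
(a) If $v\leq s<t$ then
\[\IE_v\int_s^tg(B_{vr})\,dB^j(r)=\int_s^t\left\{P_{\tau_r}g(m_r)\,\dot m^j_r
+\tfrac12\partial_jP_{\tau_r}g(m_r)\,\dot\tau_r\right\}dr.\]
(b) If $|g(b)|\leq\Gamma(1+h^{-H}|b|)$ for all $b$, where $\Gamma$ may be
random, then
\[\left|\IE_v\int_v^{v+h}g(B_{vr})\,dB^j(r)\right|\leq C\Gamma h^H\xi^2,\qquad
\xi=1+h^{-H}\int_v^{v+h}|\dot m_r|\,dr,\]
and each moment of $\xi$ is bounded independently of $v$ and $h$.
\end{lemma}
\begin{proof}
Let $X^N$ be the piecewise linear interpolation of $r\mapsto B_{vr}$ on $N$
equal subintervals of $[s,t]$. Let $m^N$ and $\tau^N$ be its conditional mean
and variance. The conditional covariance matrix of $X^N_r$ with $\dot X^N_r$ is
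$\frac12\dot\tau^N_rI$. So Gaussian integration by parts gives (a) for
$X^N,m^N,\tau^N$.

As $N\to\infty$ the left side converges in $L^1$, by continuity of the rough
integral and Lemma \ref{tri}. Also $\tau^N\to\tau$ uniformly and $m^N\to m$ in
$W^{1,1}$, so the first term on the right converges. For the second, put
$\Psi(\tau,m)=\int_0^\tau\partial_jP_ag(m)\,da$. Then
\[\int_s^t\partial_jP_{\tau^N}g(m^N)\,d\tau^N=\big[\Psi(\tau^N,m^N)\big]_s^t
-\int_s^tD_m\Psi(\tau^N,m^N)\,dm^N,\]
which converges to the same expression for $\tau,m$. This proves (a).

In (b) we have $|m_r|\leq h^H\xi$ and $\tau_r\leq Ch^{2H}$, so
$|P_{\tau_r}g(m_r)|\leq C\Gamma\xi$. Differentiating the Gaussian kernel gives
$|\partial_jP_{\tau_r}g(m_r)|\leq C\Gamma\xi\tau_r^{-1/2}$. Insert these bounds
in (a). The assertion about $\xi$ follows from (\ref{mt}).
\end{proof}

The point of (b) is that no derivative of $g$ appears in it.

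\begin{lemma}\label{hol}
Let $\frac1{2H}-1<\beta\leq1$. If $g$ is known at time $s$ and
$[g]_\beta\leq1$, then
\[\left\|\int_s^t\{g(B_{sr})-g(0)\}\,dB^j(r)\right\|_q\leq
C(t-s)^{(1+\beta)H},\]
where $C$ depends only on $H,\beta,q,d$.
\end{lemma}
\begin{proof}
By scaling we may take $[s,t]=[0,1]$, and we may suppose $g(0)=0$. Let
$g=\sum_{k\geq0}g_k$ be a Littlewood--Paley decomposition. It converges in
$C_b^4$, so it can be integrated term by term. We have $|g_0(0)|\leq C$ and
$\|D^lg_0\|_\infty\leq C_l$ for $l\geq1$, so Lemma \ref{tri} deals with $g_0$.
For $k\geq1$ the spectrum of $g_k$ lies in an annulus of radii comparable to
$2^k$, and
\begin{equation}\label{lp}
\|D^lP_\tau g_k\|_\infty\leq C_l2^{k(l-\beta)}e^{-c4^k\tau}\qquad(l,\tau\geq0)
\end{equation}
by \cite[Lemmas 2.1 and 2.4]{bcd}.

Fix $k\geq1$. Let $N=\lceil2^{k/H}\rceil$, $t_i=i/N$ and
$X_i=\int_{t_{i-1}}^{t_i}g_k(B_{0r})\,dB^j(r)$. We claim that
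\begin{equation}\label{mix}
\|\IE_{t_{i-l}}X_i\|_q\leq C2^{-k(1+\beta)}e^{-cl^{2H}}\qquad(0\leq l\leq i).
\end{equation}
The function $b\mapsto2^{k\beta}g_k(B_{0t_{i-1}}+N^{-H}b)$ has bounded $C_b^4$
norm. So scaling and Lemma \ref{tri} give $\|X_i\|_q\leq C2^{-k(1+\beta)}$,
which covers $l=0,1$. For $l\geq2$ use Lemma \ref{mean}(a) with $v=t_{i-l}$. On
$[t_{i-1},t_i]$ we have $4^k\tau_r\geq cl^{2H}$, and the integrals of
$\|\dot m_r\|_q$ and $\dot\tau_r$ over this interval are at most $C2^{-k}$ and
$C4^{-k}$. Thus (\ref{mix}) follows from (\ref{lp}).

As in McLeish's treatment of mixingales \cite{mc}, write
\[X_i=\IE_0X_i+\sum_{l=0}^{i-1}(\IE_{t_{i-l}}-\IE_{t_{i-l-1}})X_i.\]
For fixed $l$ the terms of the sum are martingale differences in $i$.
Burkholder's inequality and (\ref{mix}) give
$\|\sum_iX_i\|_q\leq CN^{1/2}2^{-k(1+\beta)}$. This is summable in $k$, because
$1+\beta>\frac1{2H}$.
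\end{proof}

\section{The case $H>\frac13$.}\label{s3}

\begin{thm}\label{th1}
Let $\frac13<H<\frac12$. Suppose that $f$ is globally Lipschitz and that
$f\in C^\gamma$ for some $\gamma>1/H$. Then, with probability 1, no solution of
(\ref{eq}) explodes, forwards or backwards, from any initial time and point.
The solutions form a flow $\phi_{s,t}$ of homeomorphisms of $\R^n$, and for all
$T,\E>0$
\[\sup_{s,t\in[0,T]}\ \sup_{x\in\R^n}\frac{|\phi_{s,t}(x)|}{(1+|x|)^{1+\E}}
<\infty.\]
\end{thm}

The local hypothesis $f\in C^\gamma$ is the usual one for local existence and
uniqueness, and no bound on the $C^\gamma$ norms is assumed. The theorem rests
on an estimate for bounded coefficients. We prove it for all $H>\frac14$, since
it is used again in section \ref{s4}.\vspace{.3cm}\\
{\bf Estimates for the discrete approximation.}

Suppose $f\in C_b^\infty$, and let $K\geq1$ and $0<h_0\leq1$ be such that
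\begin{equation}\label{hyp}
\|f\|_\infty\leq K,\qquad\|D^lf\|_\infty\leq Kh_0^{-(l-1)H}\quad(1\leq l\leq5).
\end{equation}
If $f$ and $Df$ are bounded by $K$, this holds for all sufficiently small
$h_0$. Define
\[\Delta(h)=\begin{cases}h^{3H}&\text{if }H>\frac13,\\
h\log(e/h_0)&\text{if }H=\frac13,\\
h^{3H}+h\,h_0^{3H-1}&\text{if }H<\frac13.\end{cases}\]

\begin{lemma}\label{main}
Assume (\ref{hyp}) and let $\frac1{2H}-1<\beta\leq1$. Let $y$ be the solution
of (\ref{eq}) from a non-random initial time and point. Then, on any later
interval $[s,t]$ of length $h\leq1$, each component satisfies
\[\|y^i_{st}\|_q\leq C\left(\|f^i\|_\infty h^H+[f^i]_\beta h^{(1+\beta)H}
+\Delta(h)\right),\]
where $C$ depends only on $H,\beta,q,K,n,d$.
\end{lemma}
\begin{proof}
Our one-step approximation to $\int_s^t\sigma(y)\,dB$, and its error, are
\[A_{st}=\int_s^t\sigma\big(y(s)+\sigma(y(s))B_{sr}\big)\,dB(r),\qquad
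I_{st}=\int_s^t\sigma(y)\,dB-A_{st}.\]
{\bf Claim.} If $h\leq h_0$ then $\|I_{st}\|_q\leq Ch^{3H}$.\vspace{.2cm}\\
{\bf Proof of claim.} Let $\E=h^H$ and reparametrise $[s,t]$ by $[0,1]$. Then
$b=\E^{-1}(B-B(s))$ is a standard fractional Brownian motion. Put
\begin{gather*}
w=\E^{-1}(y-y(s)),\qquad v=\E^{-1}(w-\sigma(y(s))b),\\
a(x)=\E^{-1}\{\sigma(y(s)+\E x)-\sigma(y(s))\}.
\end{gather*}
Then $a(0)=0$, and by (\ref{hyp}) the derivatives of $a$ of orders 1 to 5 are
bounded by $K$. We have $I_{st}=\E^3z(1)$, where $z(0)=0$ and
\[\begin{split}
dw&=\sigma(y(s)+\E w)\,db+h\E^{-1}f_0(y(s)+\E w)\,dr,\\
dv&=a(w)\,db+h\E^{-2}f_0(y(s)+\E w)\,dr,\\
dz&=\left(\int_0^1Da(w-\theta\E v)v\,d\theta\right)db.
\end{split}\]
Since $h\leq\E^2\leq1$, Lemma \ref{tri} applies with uniform constants, and the
claim follows.\vspace{.2cm}

Now let $h>h_0$ and let $u$ be the midpoint of $[s,t]$. Then
\begin{equation}\label{split}
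I_{st}=I_{su}+I_{ut}+\int_u^tg(B_{ur})\,dB(r),
\end{equation}
where the function
\[g(b)=\sigma\big(y(u)+\sigma(y(u))b\big)
-\sigma\big(y(s)+\sigma(y(s))(B_{su}+b)\big)\]
is known at time $u$. Let $U_{st}=\int_u^t\{g(B_{ur})-g(0)\}\,dB(r)$. We
decompose $I_{st}=J_{st}+M_{st}$ recursively. If $h\leq h_0$ we take
$J_{st}=I_{st}$ and $M_{st}=0$. Otherwise we take
\begin{equation}\label{rec}\begin{split}
J_{st}&=J_{su}+J_{ut}+g(0)B_{ut}+\IE_uU_{st},\\
M_{st}&=M_{su}+M_{ut}+U_{st}-\IE_uU_{st},
\end{split}\end{equation}
which is consistent with (\ref{split}).

Since $[g^i]_\beta\leq C[f^i]_\beta$, Lemma \ref{hol} gives
$\|U^i_{st}\|_q\leq C[f^i]_\beta h^{(1+\beta)H}$. The contributions to $M_{st}$
from the $2^l$ intervals obtained by $l$ bisections are martingale differences.
As $(1+\beta)H>\frac12$, Burkholder's inequality gives
\[\|M^i_{st}\|_q\leq C[f^i]_\beta\sum_{l\geq0}2^{l/2}(2^{-l}h)^{(1+\beta)H}
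\leq C[f^i]_\beta h^{(1+\beta)H}.\]
Let $\rho_{st}=y_{st}-\sigma(y(s))B_{st}$. Then
\[\rho_{st}-J_{st}=\int_s^tf_0(y)\,dr+\{A_{st}-\sigma(y(s))B_{st}\}+M_{st}.\]
Applying Lemma \ref{hol} to the middle term, we obtain for every $q$ and every
$h\leq1$
\begin{equation}\label{rj}
\|\rho^i_{st}-J^i_{st}\|_q\leq
C\left(\|f^i\|_\infty h+[f^i]_\beta h^{(1+\beta)H}\right).
\end{equation}
The choice $\beta=1$ is allowed, and shows that
\begin{equation}\label{rj1}
\|\rho_{st}-J_{st}\|_{2q}\leq Ch^{2H}.
\end{equation}

It remains to bound $\Lambda(h)$, the supremum of $\|J_{st}\|_q$ over intervals
of length $h$. The two arguments of $\sigma$ in the definition of $g$ differ by
$\rho_{su}+\{\sigma(y(u))-\sigma(y(s))\}b$. Also
$|y_{su}|\leq|\rho_{su}|+C|B_{su}|$ and $|g|\leq C$. Hence
\[|g(b)|\leq\Gamma(1+h^{-H}|b|),\qquad
\Gamma=C\left(\min(1,|\rho_{su}|)+h^H|B_{su}|\right).\]
By Lemma \ref{mean}(b), applied to $g-g(0)$,
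\[|g(0)B_{ut}+\IE_uU_{st}|\leq C\Gamma h^H\Xi,\]
where $\Xi=\xi^2+h^{-H}|B_{ut}|$ has bounded moments of all orders. Considering
separately the cases $\Xi\leq h^{-H/2}$ and $\Xi>h^{-H/2}$, we see that
\[\min(1,|J_{su}|)\,\Xi\leq h^{-H/2}|J_{su}|+h^{2H}\Xi^5.\]
With (\ref{rj1}) and H\"older's inequality this gives
$\|\Gamma\Xi\|_q\leq Ch^{-H/2}\Lambda(h/2)+Ch^{2H}$. So (\ref{rec}) yields
\begin{equation}\label{key}
\Lambda(h)\leq(2+Ch^{H/2})\Lambda(h/2)+Ch^{3H}\qquad(h_0<h\leq1).
\end{equation}
Let $m\geq0$ be the least integer with $2^{-m}h\leq h_0$. We iterate
(\ref{key}) $m$ times and then use the claim. Since
$\prod_l(1+C2^{-lH/2})$ converges, we get
\[\Lambda(h)\leq Ch\sum_{l=0}^m(2^{-l}h)^{3H-1}\leq C\Delta(h).\]
Together with (\ref{rj}) this proves the lemma.
\end{proof}

When $H>\frac13$ the bound does not involve $h_0$. We next make it uniform over
all solutions.

\begin{lemma}\label{unif}
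Let $H>\frac13$ and $\gamma>1/H$. Suppose $f\in C^\gamma$ vanishes for
$|x|\geq3$ and $\|Df\|_\infty\leq K$. For each $q$ there is a constant $C$,
depending only on $H,q,K,n,d$, with the following property. If $0<h\leq1$ then,
with probability at least $1-Ch^q$, every solution of (\ref{eq}) satisfies
\[|y_{st}|\leq Ch^{1/4}\quad\text{for all }s,t\in[0,1]\text{ with }|t-s|\leq h.\]
\end{lemma}
\begin{proof}
It suffices to treat smooth $f$ vanishing outside
$\mathcal B=\{|x|\leq4\}$. Indeed, the mollifications of $f$ converge in
$C_b^{\gamma'}$ for $\gamma'<\gamma$, so almost surely their solutions converge
for every initial point. The conclusion for $f$ therefore holds whenever it
holds for infinitely many members of a sequence of mollifications. The flow
$\phi_{s,t}$ now preserves $\mathcal B$ and fixes the points outside it.

Fix $\theta$ with $1<\theta<3H$, let $\eta=(3H-\theta)/2$, and fix an integer
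$N$ with $N^{\theta-1}\geq12$.\vspace{.2cm}\\
{\bf Claim.} Given $s$, $h\leq1$ and $x,x'\in\mathcal B$, the inequalities
\begin{equation}\label{two}\begin{split}
|\phi_{s,t}(x)-x|&\leq h^{1/4},\\
|\phi_{s,t}(x)-\phi_{s,t}(x')|&\leq(1+N^{-1})|x-x'|+h^\theta
\end{split}\end{equation}
hold for all $t\in[s,s+h]$ outside an event of probability at most
$C_{q'}h^{q'}$, for every $q'$.\vspace{.2cm}\\
{\bf Proof of claim.} By Lemma \ref{main} and Kolmogorov's criterion,
$\sup_t|\phi_{s,t}(x)-x|$ has every $L^q$ norm bounded by $C_qh^H$. This gives
the first inequality.

For the second, let $\ell=\max(|x-x'|,h^\theta)$. Fix a smooth compactly
supported map $\chi:\R^n\to\R^n$ with $\chi(v)=v$ for $|v|\leq2$. Consider the
system of the form (\ref{eq}) on $\R^{2n}$ with coefficients
\[F(y,v)=\big(f(y),\ f(y+\ell\chi(v/\ell))-f(y)\big),\]
started from $(x,x'-x)$ at time $s$. Both $F$ and $DF$ are bounded
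independently of $\ell$. The $v$-components of $F$ are bounded by $C\ell$, so
their $\frac12$-H\"older seminorms are at most $C\ell^{1/2}$. Since
$H>\frac13$, we may take $\beta=\frac12$ in Lemma \ref{main}. On a subinterval
of $[s,s+h]$ of length $\delta$, the increment of $v$ thus has $L^q$ norm at
most
\[C\left(\ell\delta^H+\ell^{1/2}\delta^{3H/2}+\delta^{3H}\right)
\leq C\ell h^\eta(\delta/h)^H.\]
Here we used $\ell\geq h^\theta$ and $\eta<H$. By Kolmogorov's criterion and
Markov's inequality, $\sup_t|v_{st}|\leq\ell/N$ outside an event of probability
$O(h^{q'})$, for every $q'$. When this bound holds we have $|v|\leq2\ell$
throughout, so $v(t)=\phi_{s,t}(x')-\phi_{s,t}(x)$. The claim
follows.\vspace{.2cm}

Let $h_k=N^{-k}$ and $\ell_k=h_k^\theta$, and choose an $\ell_k$-net $\Omega_k$
in $\mathcal B$ with at most $C\ell_k^{-n}$ points. Define $k_0$ by
$h_{k_0+1}<h\leq h_{k_0}$. By the claim with $q'$ large, there is an event of
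probability at least $1-Ch^q$ on which (\ref{two}) holds, with $h_k$ in place
of $h$, for all $k\geq k_0$, all $s\in h_k\mathbb Z\cap[0,1)$ and all
$x,x'\in\Omega_k$. Fix a path in this event.

Let $e_k$ be the least non-negative number such that
\[|\phi_{s,t}(x)-\phi_{s,t}(x')|\leq(1+N^{-1})|x-x'|+e_k\]
for {\em all} $x,x'\in\mathcal B$, $s\in h_k\mathbb Z\cap[0,1)$ and
$t\in[s,s+h_k]$. By continuity of $D\phi$ we have $e_k=0$ for all large $k$.
Each of these maps $\phi_{s,t}$ is a composition of at most $N$ maps of the
same kind at level $k+1$. Since $(1+N^{-1})^N<3$,
\[|\phi_{s,t}(x)-\phi_{s,t}(x')|\leq3|x-x'|+3Ne_{k+1}.\]
We use this to replace $x$ and $x'$ by nearest points of $\Omega_k$, and apply
(\ref{two}) to those points. The result is
\[e_k\leq11\ell_k+6Ne_{k+1}\qquad(k\geq k_0).\]
As $6N\ell_{k+1}\leq\frac12\ell_k$, downward induction gives
$e_k\leq22\ell_k$.

Take $k=k_0$ and compare an arbitrary $x\in\mathcal B$ with a nearest point of
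$\Omega_k$. We get $|\phi_{s,t}(x)-x|\leq h_k^{1/4}+25\ell_k\leq Ch^{1/4}$ for
$s,t$ as above. Any interval of length at most $h$ in $[0,1]$ is covered by at
most two adjacent intervals of level $k$, and the lemma follows.
\end{proof}

\noindent{\em Proof of Theorem \ref{th1}.} By stationarity of increments it is
enough to work on $[0,1]$. Let $\psi$ be a smooth function equal to 1 for
$|x|\leq2$ and to 0 for $|x|\geq3$. For $j\geq1$ put
\[f^{(j)}(x)=\psi(x)\,2^{-j}f(2^jx).\]
Because $f$ is globally Lipschitz, $\|Df^{(j)}\|_\infty$ is bounded
independently of $j$. If $y$ solves (\ref{eq}), then $2^{-j}y$ solves the
equation with coefficients $f^{(j)}$ as long as $|y|\leq2^{j+1}$.

Apply Lemma \ref{unif} to $f^{(j)}$ with $h=j^{-1/2}$ and $q=4$. By the
Borel--Cantelli lemma there is almost surely a $j_0$ such that, for
$j\geq j_0$, every solution needs time at least $j^{-1/2}$ to pass between the
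spheres $|y|=2^j$ and $|y|=2^{j+1}$, in either direction. Since
$\sum j^{-1/2}=\infty$, no solution explodes. Local uniqueness and continuous
dependence then give a flow of homeomorphisms.

Finally, suppose $j\geq j_0$, $|x|\leq2^j$ and $|\phi_{s,t}(x)|\geq2^{j+m}$
with $m\geq1$. Then $m(j+m)^{-1/2}\leq1$, so $m\leq\sqrt j+1$. This gives the
stated growth bound.\qed\vspace{.2cm}\\
{\bf Remark 1.} The recurrence (\ref{key}) has the same form as the one used in
\cite[Theorem 3.6]{dav} for uniqueness at the borderline regularity. As there,
at the critical exponent each dyadic scale contributes the same amount, which
produces a logarithm. In the next section this loss turns out to be just
affordable.

\section{The case $\frac14<H\leq\frac13$.}\label{s4}

\begin{thm}\label{th2}
Let $f$ be smooth, and suppose that one of the following holds.\vspace{.1cm}\\
(i) $H=\frac13$, $Df$ is bounded, and the derivatives of $f$ up to order $5$
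have at most polynomial growth.\vspace{.1cm}\\
(ii) $\frac14<H<\frac13$, the derivatives of $f$ of orders $1$ to $5$ are
bounded, and $|f(y)|\leq C(1+|y|)^\kappa$ with
$\kappa=H/(1-2H)$.\vspace{.1cm}\\
Then for each $y_0\in\R^n$, with probability 1, the solution of (\ref{eq}) with
$y(0)=y_0$ exists for all $t\geq0$.
\end{thm}
\begin{proof}
Let $W(y)=\frac12\log(1+|y|^2)$ in case (i) and $W(y)=|y|$ in case (ii). For
each large integer $N$ we shall construct a continuous process $X^N$ on
$[0,\infty)$ which equals $W(y(t))/N$ until $W(y(t))$ first reaches $N$, and
which satisfies
\begin{equation}\label{xn}
\|X^N_{st}\|_q\leq C_qh^H\qquad(h=t-s\leq1)
\end{equation}
for every $q$, with $C_q$ independent of $N$.

This will prove the theorem. Indeed, by Kolmogorov's criterion the seminorms
$[X^N]_{1/4}$ on $[0,T]$ have bounded expectation. By Fatou's lemma,
$\liminf_N[X^N]_{1/4}<\infty$ almost surely. But if $y$ explodes before time
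$T$, the first times at which $W(y)$ reaches $N/2$ and $N$ both tend to the
explosion time. Between these times $X^N$ increases by $\frac12$, so
$[X^N]_{1/4}\to\infty$.

In case (i) put $r=W(y)$ and $w=e^{-r}y$. By the chain rule, $(r,w)$ solves a
system of the form (\ref{eq}) on $\R^{1+n}$ with coefficients
\[\big(w\cdot g_j,\ g_j-(w\cdot g_j)w\big),\qquad g_j(r,w)=e^{-r}f_j(e^rw).\]
On $\{-1\leq r\leq N+1,\ |w|\leq2\}$ these coefficients and their first
derivatives are bounded independently of $N$, since $f$ is Lipschitz. Their
derivatives up to order 5 are bounded there by $Ce^{CN}$. Multiply them by a
cut-off supported in this set, equal to 1 on $\{0\leq r\leq N,\ |w|\leq1\}$,
and with derivatives bounded independently of $N$. The new system satisfies
(\ref{hyp}) with fixed $K$ and $h_0=e^{-C'N}$. By Lemma \ref{main}, the first
component $r^N$ of its solution satisfies $\|r^N_{st}\|_q\leq C(h^H+Nh)$. So
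$X^N=r^N/N$ has the required properties.

In case (ii) let $y^N$ be the solution for the coefficients $\psi(y/N)f(y)$,
with $\psi$ as in the proof of Theorem \ref{th1}. These are bounded by $CS$,
where $S=N^\kappa\leq N$, and their derivatives of orders 1 to 5 are bounded
independently of $N$. Hence $y^N/S$ solves a system satisfying (\ref{hyp}) with
fixed $K$ and $h_0=S^{-1/H}$. Lemma \ref{main} gives
\[\|y^N_{st}\|_q\leq C\left(Sh^H+S^{1/H-2}h\right).\]
Since $S^{1/H-2}=N$, the process $X^N=|y^N|/N$ satisfies (\ref{xn}).
\end{proof}

\noindent{\bf Remark 2.} The null set in Theorem \ref{th2} may depend on $y_0$.
Lemma \ref{unif} needs $3H>1$, and we do not know whether strong completeness
holds under the hypotheses of Theorem \ref{th2}.

\section{Examples of explosion}\label{ex}

We now show that the exponent in Theorem \ref{th2}(ii) is the best possible.
Let $\frac14<H<\frac13$ and $H/(1-2H)<\kappa\leq1$, so that
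\[\nu=\kappa(1/H-2)>1.\]
Let $S$ be a smooth function on $\R$, with bounded derivatives of all positive
orders, such that $S(r)=r^\kappa$ for $r\geq1$ and
$|S(r)|\leq C(1+|r|)^\kappa$. Consider the system
\begin{equation}\label{sys}
d\vartheta=S(r)\,dB^1+\cos\vartheta\,dB^2,\qquad dr=\sin\vartheta\,dB^2.
\end{equation}
Its coefficients have bounded derivatives and growth exponent $\kappa$. The
choice $\kappa=1$, $S(r)=r$ gives the system in the introduction.

\begin{thm}\label{th3}
There is a constant $C$ such that, if $r(0)=R_0$ is large enough and
$\vartheta(0)$ is any real number, the solution of (\ref{sys}) explodes by time
$CR_0^{1-\nu}$ with probability at least $1-C/R_0$.
\end{thm}

The reason is that for large $r$ the angle $\vartheta$ turns rapidly, and the
second order terms in the expansion of $r$ add up to a drift of order $r^\nu$.

\begin{proof}
Fix a large $R$. We shall find an event $G_R$, with $\IP(G_R)\geq1-C/R$, on
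which
\begin{equation}\label{drift}
r(t)-r(s)\geq c_0R^\nu(t-s)-R/4
\end{equation}
for every interval $[s,t]\subseteq[0,1]$ on which the solution exists and
$R/2\leq r\leq2R$. Here $c_0>0$ does not depend on $R$.

Let $\E=R^{-\kappa}$, let $L$ be a positive integer to be chosen shortly, and
put $h=L\E^{1/H}$ and $t_k=kh$. Write $\IE_k$ for $\IE_{t_k}$. If the solution
exists at $t_k$ and $R/2\leq r(t_k)\leq2R$, let $\vartheta_k=\vartheta(t_k)$
and $\lambda_k=S(r(t_k))$. Otherwise let $\vartheta_k=0$ and $\lambda_k=1/\E$.
These variables are $\F_{t_k}$-measurable, and $\frac12\leq\E\lambda_k\leq2$.
Define
\[Z_k=\int_{t_k}^{t_{k+1}}e^{i(\vartheta_k+\lambda_kB^1_{t_kt})}\,dB^2(t),
\qquad X_k=\im Z_k+\tfrac12(\re Z_k)^2.\]
Let $\mathbf b_k$ be the lift of the path $b(t)=\E^{-1}B_{t_k,t_k+ht}$ on
$[0,1]$. By scaling, $\|\mathbf b_k\|$ has $L^q$ norm $C_qL^H$.\vspace{.2cm}\\
{\bf Claim 1.} There is $C_1\geq1$, independent of $R$ and $L$, such that the
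following holds. If $\|\mathbf b_k\|\leq L$ and $R/2\leq r\leq2R$ on
$[t_k,t_{k+1}]$ then, with $Q=C_1L^{C_1}$,
\begin{equation}\label{exp}\begin{split}
|r(t_{k+1})-r(t_k)|&\leq Q\E,\\
|\vartheta_{k+1}-\vartheta_k-\lambda_kB^1_{t_kt_{k+1}}-\re Z_k|&\leq Q\E^2,\\
|r(t_{k+1})-r(t_k)-X_k|&\leq Q\E^3.
\end{split}\end{equation}
If $\|\mathbf b_k\|\leq L$, the first bound also holds for the increment of $r$
over any subinterval of $[t_k,t_{k+1}]$ on which
$R/2\leq r\leq2R$.\vspace{.2cm}\\
{\bf Proof of claim.} Modify $S$ outside $[R/2,2R]$ so that $\E S$ and the
derivatives of $S$ are bounded independently of $R$. Reparametrise the interval
by $[0,1]$. The pair $(\vartheta-\vartheta_k,w)$, where
$w=\E^{-1}(r-r(t_k))$, solves
\[d\vartheta=\E S(r(t_k)+\E w)\,db^1+\E\cos\vartheta\,db^2,\qquad
dw=\sin\vartheta\,db^2.\]
These coefficients have bounded $C_b^4$ norm. So (\ref{apr}) gives the first
bound, and the same argument applies on subintervals.

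Define $v_1,v_2$, starting from 0, by
\[dv_1=\cos\vartheta\,db^2,\qquad
dv_2=\E^{-1}\{S(r(t_k)+\E w)-\lambda_k\}\,db^1.\]
Then $\bar\vartheta=\vartheta-\E v_1-\E^2v_2$ is equal to
$\vartheta_k+\E\lambda_kb^1$. Next define $u,v_3$, starting from 0, by
\[du=\cos\bar\vartheta\,db^2,\qquad
dv_3=\E^{-1}(\cos\vartheta-\cos\bar\vartheta)\,db^2.\]
Then $v_1=u+\E v_3$, so
\begin{equation}\label{theta}
\vartheta=\bar\vartheta+\E u+\E^2(v_2+v_3).
\end{equation}
Finally let $z(0)=0$ and
\[dz=\E^{-2}\left\{\sin\big(\bar\vartheta+\E u+\E^2(v_2+v_3)\big)
-\sin\bar\vartheta-\E u\cos\bar\vartheta\right\}db^2.\]
By Taylor's formula these equations form a system to which Lemma \ref{tri}
applies, uniformly in $\E$. Hence $v_2,v_3,z$ are bounded by $CL^C$. Now
$\E u(1)=\re Z_k$, so (\ref{theta}) gives the second bound. Also
\[r(t_{k+1})-r(t_k)=\E\int_0^1\sin\bar\vartheta\,db^2+\E^2\int_0^1u\,du
+\E^3z(1)=X_k+\E^3z(1),\]
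which gives the third.\vspace{.2cm}

We now choose $L=\lfloor\E^{-1/(2C_1)}\rfloor$. For large $R$ we then have
$Q\E\leq1$ and $L\leq\E^{-1/2}\leq R^{1/2}$.\vspace{.2cm}\\
{\bf Claim 2.} There is $c_0>0$ such that
$\frac12\IE_k(\re Z_k)^2\geq3c_0\E^2L$.\vspace{.2cm}\\
{\bf Proof of claim.} Move $t_k$ to 0 and use $\E^{1/H}$ as the unit of time.
Then $\re Z_k=\E\int_0^L\varphi\,db^2$, where now $b$ is a standard two-sided
fractional Brownian motion and
$\varphi(t)=\cos(\vartheta_k+\E\lambda_kb^1(t))$.

First let $\varphi$ be instead a non-random step function supported in
$[0,L]$. Let $p$ be the continuous function, vanishing outside $[0,L]$, whose
derivative on each $(j,j+1)$ is $\varphi$ minus its mean over that interval.
Since $p$ vanishes at the integers, $\|p\|_{L^2}\leq\|p'\|_{L^2}$. Recall that
$\IE(\int\omega\,db^2)^2=c\int|\hat\omega(x)|^2|x|^{1-2H}dx$ for step functions
$\omega$. If $\chi$ is a step function supported in $(-\infty,0]$, then by
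Plancherel's theorem and the Cauchy--Schwarz inequality
\[\begin{split}
\|p'\|_{L^2}^2=\int(\varphi-\chi)p'\,dt
&\leq C\left\|\int(\varphi-\chi)\,db^2\right\|_2
\left(\int|\hat p(x)|^2|x|^{1+2H}dx\right)^{1/2}\\
&\leq C\left\|\int(\varphi-\chi)\,db^2\right\|_2\|p'\|_{L^2}.
\end{split}\]
The infimum over $\chi$ of $\|\int(\varphi-\chi)\,db^2\|_2^2$ is the
conditional variance of $\int\varphi\,db^2$ given the past. This variance is
therefore at least
\begin{equation}\label{low}
c\|p'\|_{L^2}^2=c\sum_{j=0}^{L-1}\iint_{j<s<t<j+1}
(\varphi(t)-\varphi(s))^2\,ds\,dt.
\end{equation}

Return to the random $\varphi$. If $b$ is replaced by a piecewise linear
interpolation, the integral becomes the integral against $b^2$ of a step
function determined by $b^1$ and the past. These step functions are bounded by
1 and converge uniformly to $\varphi$, and the integrals converge in $L^2$.
Condition on $b^1$ and the past, apply (\ref{low}), and pass to the limit. We
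find that $\E^{-2}\IE_k(\re Z_k)^2$ is at least the conditional expectation of
(\ref{low}).

If $\frac12\leq t-s\leq1$ then, given the past up to time $s$, $\varphi(t)$ is
the cosine of a Gaussian variable. By (\ref{mt}) the variance of that variable
lies in a fixed compact subset of $(0,\infty)$. So the conditional variance of
$\varphi(t)$ is bounded below by a positive constant, whatever the mean. Each
of the $L$ terms in (\ref{low}) thus contributes at least a positive constant,
which proves the claim.\vspace{.2cm}

We must also show that the first order term $\im Z_k$ does not cancel this
drift. To do so we compare $Z_k$, for $k\geq1$, with
\[\tilde Z_k=\int_{t_k}^{t_{k+1}}
e^{i(\vartheta_{k-1}+\lambda_{k-1}B^1_{t_{k-1}t})}\,dB^2(t).\]
Lemma \ref{hol} with $\beta=1$ gives
\begin{equation}\label{zb}
\|Z_k\|_q+\|\tilde Z_k\|_q\leq C(h^H+\E^{-1}h^{2H})\leq C\E L^{2/3},
\end{equation}
and hence also $\|X_k\|_q\leq C\E L^{2/3}$. The integrands do not depend on
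$B^2$, so the second term in Lemma \ref{mean}(a) vanishes. Taking $v=t_{k-1}$
in that lemma gives
\begin{equation}\label{far}
\|\IE_{k-1}\tilde Z_k\|_q\leq Ce^{-cL^{2H}}.
\end{equation}
Taking $v=t_k$ gives
\begin{equation}\label{near}\begin{split}
\IE_kZ_k&=e^{i\vartheta_k}\zeta_k(\lambda_k),\\
\IE_k\tilde Z_k&=e^{i(\vartheta_{k-1}+\lambda_{k-1}B^1_{t_{k-1}t_k})}
\zeta_k(\lambda_{k-1}),
\end{split}\end{equation}
where, writing $m=(m^1,m^2)$,
\[\zeta_k(\lambda)=\int_{t_k}^{t_{k+1}}
e^{i\lambda m^1_t-\lambda^2\tau_t/2}\,dm^2_t.\]
Let $\zeta_k^*$ be the supremum of
$|\zeta_k(\lambda)|+\E^{-1}|\zeta_k'(\lambda)|$ over
$\frac12\leq\E\lambda\leq2$. By (\ref{mt}),
\begin{equation}\label{zeta}
\|\zeta_k^*\|_q\leq C\int_0^\infty(1+t^H/\E)^2e^{-ct^{2H}/\E^2}t^{H-1}dt
\leq C\E.
\end{equation}

Put $N_k=X_k-\IE_kX_k+\im(\IE_k\tilde Z_k-\IE_{k-1}\tilde Z_k)$, so that
\begin{equation}\label{dec}
X_k=N_k+\tfrac12\IE_k(\re Z_k)^2+\im\IE_k(Z_k-\tilde Z_k)
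+\im\IE_{k-1}\tilde Z_k.
\end{equation}
The sequence $N_k$ is a sum of two martingale difference sequences. By
Burkholder's inequality and (\ref{zb}),
\begin{equation}\label{mart}
\|N_k+\dots+N_{l-1}\|_q\leq C\E L^{2/3}(l-k)^{1/2}.
\end{equation}
Let $G_R$ be the event that
\begin{gather*}
\|\mathbf b_k\|\leq L,\qquad|Z_k|\leq\E L^{3/4},\qquad
\zeta_k^*\leq\E L^{1/8},\\
|\IE_{k-1}\tilde Z_k|\leq\E^2,\qquad
|N_k+\dots+N_{l-1}|\leq\E L(l-k)^{1/2}
\end{gather*}
for all $0\leq k<l\leq1+1/h$, with $k\geq1$ in the second line. The number of
conditions is bounded by a power of $R$, and $L$ is comparable to a positive
power of $R$. So Markov's inequality with large $q$, together with (\ref{zb}),
(\ref{far}), (\ref{zeta}) and (\ref{mart}), gives $\IP(G_R)\geq1-C/R$.

Suppose $G_R$ occurs and $R/2\leq r\leq2R$ on
$[t_{k-1},t_{k+1}]\subseteq[0,1]$. By (\ref{exp}) we have
$|\lambda_k-\lambda_{k-1}|\leq C$, and the two phases in (\ref{near}) differ by
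at most $|Z_{k-1}|+\E$. Hence
\[|\IE_k(Z_k-\tilde Z_k)|\leq\zeta_k^*(|Z_{k-1}|+C\E)\leq C\E^2L^{7/8}.\]
From (\ref{exp}), (\ref{dec}) and Claim 2 we deduce that, for large $R$,
\[r(t_{k+1})-r(t_k)\geq N_k+2c_0\E^2L.\]
The increment of $r$ over $m$ consecutive such steps is therefore at least
\[2c_0\E^2Lm-\E Lm^{1/2}\geq c_0\E^2Lm-\frac L{4c_0}
=c_0R^\nu mh-\frac L{4c_0}.\]
An interval $[s,t]$ as in (\ref{drift}) consists of such steps and at most
three other pieces, each contained in some $[t_k,t_{k+1}]$. On each of these
pieces $r$ changes by at most 1, by Claim 1. Since $R^\nu h=\E^2L\leq1$ and
$L\leq R^{1/2}$, this proves (\ref{drift}) for large $R$.

To finish, let $R_j=2^jR_0$ and suppose that all the events $G_{R_j}$ occur.
This has probability at least $1-C/R_0$. No explosion can take place while $r$
stays bounded, because the coefficients are then bounded with all their
derivatives. By (\ref{drift}), once $r$ has reached $R_j$ it reaches $2R_j$
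before $R_j/2$, and does so within time $2R_j^{1-\nu}/c_0$, provided this keeps
us in $[0,1]$. The sum of these times is $CR_0^{1-\nu}$, which is less than 1
for large $R_0$. So $r$ reaches every $R_j$ by time $CR_0^{1-\nu}$.
\end{proof}

Our last example shows that Theorem \ref{th1} cannot be deduced from the
regularity of the driving path alone. It is a variant of the spiral in
\cite[Theorem 6.1(b)]{dav}, with loops chosen so that their signed areas
cancel.\vspace{.2cm}\\
{\bf Example.} Explosion with bounded derivatives and a geometric driving path,
for any $2<p<3$.

Consider $dy^1=y^2\,dx^1$, $dy^2=\sin y^1\,dx^2$, parametrised by
$u\in[u_0,\infty)$ with $u_0$ large. Prescribe $y^1=\sin u$ and
$dx^2=u^{-1/2}\sin3u\,du$. The mean of $\sin(\sin u)\sin3u$ over a period is
the Bessel value $J_3(1)>0$. So the second equation has a solution
$y^2=cu^{1/2}+O(u^{-1/2})$, where $c=2J_3(1)$. The first equation holds if we
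define $dx^1=\cos u\,du/y^2$. Then $dx=d\bar x+O(u^{-3/2})\,du$, where
\[\bar x(u)=u^{-1/2}\left(c^{-1}\sin u,\ -\tfrac13\cos3u\right).\]

On an interval $[u,u']$ the increment of $\bar x$ is at most
$Cu^{-1/2}\min(1,u'-u)$. Since $\sin u\sin3u$ has mean zero, its second
iterated integrals are at most $Cu^{-1}\min(1,u'-u)$. The $p$th power of the
first bound and the $(p/2)$th power of the second are both at most
$C\int_u^{u'}v^{-p/2}dv$. So in the time variable
$t=u_0^{1-p/2}-u^{1-p/2}$ the lift of $\bar x$ extends to a $\frac1p$-H\"older
rough path on the closed interval $[0,u_0^{1-p/2}]$, geometric for every
smaller exponent. The same is true of $x$, because $x-\bar x$ is Lipschitz in
$t$. But $y^2\to\infty$ at the end of this interval.

\end{document}
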